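\documentclass[12pt]{iopart}
\begin{document}

\title[Exact relations for punch-through jets at RHIC/LHC]
{Exact relations between single and dihadron suppression and
punch-through jets in $A+A$ collisions at RHIC/LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact relations between the single and dihadron suppression factors
are derived for a wide class of energy loss models governed by the
line integral of the medium density. For Woods--Saxon or hard-sphere
nuclei, the sensitivity to the energy loss parameter obeys
$-d\ln R_{AA}/d\ln\epsilon_0\ge 1-I_{AA}$. The bound is sharp. For
absorption in a medium that follows the binary collision density it
is a sum rule, valid for every transverse profile. For a balanced
moment of the dihadron spectrum, the share of punch-through jets in a
given geometry is fixed by the product $R_{AA}I_{AA}$. With hard-sphere
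nuclei, $I_{AA}$ is proved to be the more sensitive probe in a window
that reaches the RHIC values, and the less sensitive one at high
density. Position-dependent shadowing changes $I_{AA}$ no more than
$R_{AA}$ once $I_{AA}$ exceeds about $1/2$, as it does at LHC.
\end{abstract}

The quark gluon plasma formed in high energy nucleus-nucleus
collisions takes energy from the partonic jets that cross
it~\cite{wg92}. This jet quenching is seen in the single hadron
suppression factor $R_{AA}$~\cite{phenix} and in the suppression
factor $I_{AA}$ of the away-side yield per trigger~\cite{star,alice}.
Surviving jets are biased toward the
surface~\cite{muller,drees,pqm}, and $R_{AA}$ has therefore been called a
fragile probe of the density~\cite{ehsw}, although in one model it
was found to keep falling as a power~\cite{phenix}. Zhang, Owens, Wang
and Wang~\cite{zoww07,zoww08} found in a NLO parton model that
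punch-through jets make $I_{AA}$ slightly more sensitive to the medium
than $R_{AA}$ at RHIC. They also found that such jets dominate at LHC,
and attributed to them a larger sensitivity of $I_{AA}$ to shadowing.
The two observables have also been compared in other
models~\cite{renk,jhl} and combined in global fits~\cite{xie,xnw26}.

Each of these studies computes $R_{AA}$ and $I_{AA}$ numerically for
chosen media and energy loss kernels. Here the two factors are related
to each other by exact inequalities that hold for whole classes of
both. The inequalities also show where the findings of
Ref.~\cite{zoww08} hold and where they stop holding.

A jet pair is produced at a transverse position ${\bf r}$ with the
binary collision density $n({\bf r})$. The partons move along
$\pm{\bf e}$ and cross the opacities
\begin{equation}
L_{1,2}=\epsilon_0\int_0^\infty d\ell\,\rho({\bf r}\pm\ell{\bf e}),
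\qquad T=L_1+L_2 .
\label{eq:L}
\end{equation}
This is the path dependence of radiative loss in a longitudinally
expanding medium used in Refs.~\cite{zoww07,zoww08}, with the formation
time set to zero. The parameter $\epsilon_0$ scales the overall rate of
energy loss. The medium profile is taken to be
\begin{equation}
\rho\propto n^\gamma,\qquad 1/2\le\gamma\le1,\qquad
\ln n\ \mbox{concave}.
\label{eq:geom}
\end{equation}
The value $\gamma=1/2$ covers the central collisions of
Ref.~\cite{zoww07} and the geometric-mean profile of Ref.~\cite{trento},
while $\gamma=1$ is binary scaling~\cite{pqm}. Hard-sphere and
Woods--Saxon densities are log-concave in three dimensions. Marginals
of log-concave functions are log-concave~\cite{prekopa}, so their
overlap $n$ is log-concave at every impact parameter. For $\gamma=1$
concavity will not be needed, and the profile may be arbitrarily lumpy.

Let $S(L_1)$ and $K(L_1,L_2)$ be the single and pair modification
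factors at fixed opacities. Then
\begin{equation}
R\equiv R_{AA}=\langle S\rangle,\qquad
J\equiv R_{AA}I_{AA}=\langle K\rangle .
\end{equation}
The average runs over production points, directions and the events of
a centrality class, with equal weight for $\pm{\bf e}$. The
sensitivities to the medium are
\begin{equation}
s_R=-\frac{d\ln R_{AA}}{d\ln\epsilon_0},\qquad
s_I=-\frac{d\ln I_{AA}}{d\ln\epsilon_0}.
\end{equation}
Two descriptions of the energy loss are considered, each with one
effective parton species.

(H) For {\it hadrons}, the $p+p$ yields are taken to be scale
invariant, with no other restriction on vacuum radiation or
fragmentation. The single yield falls as $p^{-\nu}$. The pair yield
$Y(p_1,p_2)$ is symmetric, homogeneous of degree $-\nu$ and
nonincreasing in each momentum. The last property is automatic for
yields above thresholds. For yields per unit $\ln p_1$ and $\ln p_2$ it
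says that $z_TD_{pp}(z_T)$ decreases, where $D$ is the away-side spectrum
per trigger and $z_T=p_2/p_1$. The medium multiplies the two momenta by
independent factors $u_{1,2}\le1$, built from Poissonian emissions as
in Ref.~\cite{bdms}. Their moments are
$\overline{u^j}=e^{-\phi(j)L}$, where $\phi\ge0$ is concave and
nondecreasing, and $L$ is normalized by $\phi(\nu)=1$. Thus $S=e^{-L}$,
and since $\min(u_1,u_2)\ge u_1u_2$,
\begin{equation}
K=\frac{\overline{Y(p_1/u_1,p_2/u_2)}}{Y(p_1,p_2)}
\ge\overline{\min(u_1,u_2)^\nu}\ge e^{-T}.
\label{eq:Klow}
\end{equation}
By homogeneity, the moment $\int dz_T\,z_T^jD(z_T)$ has
$K=\overline{u_1^{\nu-j}u_2^j}$. A pair weight with two exponents of
this kind was used in Ref.~\cite{jhl}. The choice $j=\nu/2$ will be
called the {\it balanced} moment. For it,
\begin{equation}
K=e^{-\theta T},\qquad \theta=\phi(\nu/2)\in[1/2,1].
\label{eq:bal}
\end{equation}
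Drag without fluctuations has $\theta=1/2$, the soft BDMPS spectrum
has $\phi\propto\sqrt j$ and $\theta=1/\sqrt2$, and pure absorption has
$\theta=1$.

(J) For {\it jets}, no scale invariance is assumed. Two partons start
with a common momentum $p$ drawn from any smooth spectrum, the recoil
being accepted at all rapidities. Each is counted if it ends above a
threshold $p_0$. They lose momentum independently, by a Markov process
in $L$ with any energy dependence. The only condition is that the
probability $P_L(p)$ to end above $p_0$ does not decrease with $p$. Then
$S$ and $K$ are the averages of $P_{L_1}$ and $P_{L_1}P_{L_2}$ over
$p>p_0$.

The main result is that the curve $R_{AA}(\epsilon_0)$ confines the
curve $I_{AA}(\epsilon_0)$:
\begin{equation}
\Big[R\,(1-s_R)\Big]_{\epsilon_0}\le J(\epsilon_0)\le
\Big[R\,(1-\gamma s_R)\Big]_{\epsilon_0/2}.
\label{eq:main}
\end{equation}
Both inequalities hold for jets and for the balanced moment. The left
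one also holds for hadrons at any momenta, and it reads
\begin{equation}
s_R\ge1-I_{AA}.
\label{eq:sR}
\end{equation}
For the balanced moment the band narrows to
\begin{equation}
\Big[R\,(1-s_R)\Big]_{\theta\epsilon_0}\le J(\epsilon_0)\le
\Big[R\,(1-\gamma s_R)\Big]_{\theta\epsilon_0}.
\label{eq:band}
\end{equation}
At $\gamma=1$ this is an identity for every transverse profile. For
absorption it becomes the sum rule
\begin{equation}
I_{AA}=1+\frac{d\ln R_{AA}}{d\ln\epsilon_0}.
\label{eq:sum}
\end{equation}
The two sides of Eq.~(\ref{eq:main}) are therefore attained at
$\gamma=1$, for $\theta=1$ and $\theta=1/2$ respectively.

The proof works on one line parallel to ${\bf e}$ at a time. On such a
line $T$ is constant. Put $L_1=TU$. Since
$dL_1=-\epsilon_0\rho\,d\ell$, the variable $U\in[0,1]$ has a
probability density
\begin{equation}
f(U)\propto n/\rho\propto\rho^{1/\gamma-1},
\end{equation}
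which does not depend on $\epsilon_0$. For $\gamma=1$ it is uniform, as
in the chord method of neutron transport~\cite{chord}. For $\gamma<1$,
the slope $d\rho/dL_1=-\epsilon_0^{-1}\partial_\ell\ln\rho$ decreases
with $L_1$ by log-concavity, so $\rho$ is a nonnegative concave
function of $U$. This has two consequences. First, $fU^{1-1/\gamma}$ is
nonincreasing, because $\rho/U$ is. Second, $f$ is concave, because
$0\le1/\gamma-1\le1$. Its average over $\pm{\bf e}$ is symmetric and
concave, and so is a mixture of uniform densities on intervals centered
at $U=1/2$.

For the upper bounds, define $R_\times=\langle S(T)\rangle$ and
$H(U)=U^{1/\gamma}[S(TU)-S(T)]$. The function $H$ is nonnegative and
vanishes at both ends. Integration by parts gives
\begin{eqnarray}
\int_0^1dU f(U)\Big[\frac{S(TU)-S(T)}{\gamma}+TUS'(TU)\Big]
\nonumber\\
\qquad=\int fU^{1-1/\gamma}\,dH=-\int H\,d\big(fU^{1-1/\gamma}\big)\ge0 .
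\end{eqnarray}
After the average over lines this is
\begin{equation}
R_\times\le R\,(1-\gamma s_R).
\label{eq:up}
\end{equation}
For the balanced moment $J(\epsilon_0)=R_\times(\theta\epsilon_0)$,
which gives the right side of Eq.~(\ref{eq:band}). One of the two
partons always crosses an opacity of at least $T/2$, so $K\le S(T/2)$
for jets. The same holds for the balanced moment, since $\theta\ge1/2$.
This gives the right side of Eq.~(\ref{eq:main}).

For the lower bounds, consider a survival probability $F(L)$ that
satisfies
\begin{equation}
F(\alpha L)\ge F(L)^\alpha,\qquad 0<\alpha<1 .
\label{eq:ifra}
\end{equation}
Take one uniform component $L_-\le L_1\le L_+$ of the mixture, with
$L_-+L_+=T$, and let $\hat F$ be the mean of $F$ over it. Write
$F(L_+)=e^{-\lambda L_+}$. By Eq.~(\ref{eq:ifra}),
$F(L)\ge e^{-\lambda L}$ for all $L\le L_+$. Both end points are
proportional to $\epsilon_0$, so
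\begin{eqnarray}
\frac{d(\epsilon_0\hat F)}{d\epsilon_0}
&=&\frac{L_+F(L_+)-L_-F(L_-)}{L_+-L_-}
\le\frac{L_+e^{-\lambda L_+}-L_-e^{-\lambda L_-}}{L_+-L_-}
\nonumber\\
&\le& e^{-\lambda T}\le F(L_1)F(L_2).
\label{eq:layer}
\end{eqnarray}
The second inequality states that the convex function $e^{-\lambda L}$
falls more steeply on $[L_-,L_+]$ than on $[L_+,T]$. If $F(L_+)=0$, the
left side is not positive and the conclusion is immediate. Now average
over components and lines, and use
$d(\epsilon_0R)/d\epsilon_0=R(1-s_R)$. With $F=e^{-L}$ one finds
\begin{equation}
R\,(1-s_R)\le R_\times .
\label{eq:low}
\end{equation}
Together with Eqs.~(\ref{eq:Klow}) and (\ref{eq:bal}), this proves the
lower bounds for hadrons. With $F=P_L(p)$ and an average over $p$,
Eq.~(\ref{eq:layer}) proves the lower bound for jets.

It remains to check Eq.~(\ref{eq:ifra}) for $P_L(p)$. This is the known
property that first-passage times of monotone Markov processes have an
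increasing failure rate on average~\cite{ifra}, and it has a short
proof. Let $Gg(p)=\int W(p,dp')[g(p')-g(p)]$ generate the loss, with
$p'\le p$ and a bounded total rate. Then $P_L=e^{LG}P_0$, where $P_0$ is
the step function at $p_0$. For $p>p_0$, the ordering $P_s(p')\le P_s(p)$
implies $P_s(p')^\alpha\ge P_s(p)^{\alpha-1}P_s(p')$. Hence
\begin{equation}
\alpha\,G(P_s^\alpha)\ge\alpha P_s^{\alpha-1}GP_s=\partial_s(P_s^\alpha).
\end{equation}
For $p\le p_0$ the two outer expressions vanish. It follows that
$e^{\alpha(L-s)G}P_s^\alpha$ is nonincreasing in $s$. Comparing $s=0$
with $s=L$ gives $P_{\alpha L}\ge P_L^\alpha$. This inequality survives
limits, so continuous drag and infinitely many soft emissions are
covered too. The proof of Eqs.~(\ref{eq:main})--(\ref{eq:sum}) is
complete.

At the RHIC energy, central $Au+Au$ collisions have $R_{AA}\approx0.2$
and $I_{AA}\approx0.25$~\cite{phenix,star}. These round values give
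$s_R\ge0.75$. Since $J$ decreases with $\epsilon_0$, the bound can also
be integrated:
\begin{equation}
\frac{R_{AA}(\eta\epsilon_0)}{R_{AA}(\epsilon_0)}\le
I_{AA}(\epsilon_0)+\frac{1-I_{AA}(\epsilon_0)}{\eta},\qquad\eta>1 .
\end{equation}
Doubling $\epsilon_0$ at RHIC must then lower $R_{AA}$ by at least
$37\%$. Within this class of models, surface emission can make
$R_{AA}$ insensitive only if $I_{AA}$ is close to one. The result also
bears on simultaneous fits. In case (H) with $\gamma=1$, the curve
$R_{AA}(\epsilon_0)$ determines $R_\times(\epsilon_0)$, which is the
Laplace transform of the distribution of $T/\epsilon_0$, and $U$ is
uniform. Two media with the same curve then have the same $I_{AA}$ at
all momenta. The dihadron data test the energy loss law, but add no
information on the profile beyond that curve.

Equation~(\ref{eq:sR}) is only mildly weakened by each of three changes
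to the model. Suppose first that the medium is cut off below some
density, and that a fraction $c$ of the hard scatterings lies outside
it. Those points have opacities $(0,T)$ or $(T,0)$. They add at most
$c/2$ to $R-J$ and a nonnegative amount to $s_RR$. The interior obeys
the proof above, so
\begin{equation}
s_R\ge1-I_{AA}-c/(2R_{AA}).
\end{equation}

Suppose next that gluons in case (H) lose energy at $9/4$ times the
quark rate, and that the quark fraction $f_q$ is the same in the single
and pair samples in $p+p$ collisions. Then
\begin{equation}
s_R\ge\frac{8}{11}\,(1-I_{AA}).
\end{equation}
To see this, put $v=e^{-T/2}$ for a quark. After the average over
$\pm{\bf e}$, the $qq$, $qg$ and $gg$ channels have $K$ at least $v^2$,
$v^{13/4}$ and $v^{9/2}$. The $qg$ channel has weight at most $2f_q$, so
$J\ge R_\times-f_q\langle(v-v^{9/4})^2\rangle$. The difference
$v-v^{9/4}$ is at most $3/10$ and at most $(5/4)v(1-v)$, so its square
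is at most $(3/8)v(1-v)$. By convexity and Eq.~(\ref{eq:low}),
$\langle v(1-v)\rangle\le(R-R_\times)_q\le(s_RR)_q$. Therefore
$J\ge R-(11/8)s_RR$.

Suppose finally that the integrand of Eq.~(\ref{eq:L}) carries any
nonincreasing weight $w(\ell)\ge0$. This covers sublinear path dependence
and a finite lifetime of the medium. In case (H) at zero impact
parameter, for any $0<\gamma\le1$,
\begin{equation}
s_R\ge\frac67\,(1-I_{AA}).
\label{eq:sub}
\end{equation}
For the proof, write $w(\ell)=\int_{h>\ell}d\mu(h)$ with $\mu\ge0$. At a
distance $\xi>0$ from the midpoint of a line, let $a$ and $b$ be the
outward and inward opacities, and put $L_0=a(0)$. Since $\rho$ is even
and decreases with $|\xi|$, one has $a\le b$. The integral of $\rho$ over
$[\xi-h,\xi+h]$ is largest at $\xi=0$, so $b\le b_*\equiv2L_0-a$. Moreover
\begin{equation}
-\frac{a'(\xi)}{\rho(\xi)}=\epsilon_0\int d\mu(h)
\Big[1-\frac{\rho(\xi+h)}{\rho(\xi)}\Big]
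\end{equation}
is nondecreasing by log-concavity, while $n/\rho$ is nonincreasing. The
density $n/|a'|$ of $a$ thus grows with $a$, so it is a mixture of
uniform densities on intervals ending at $L_0$. Define
\begin{equation}
\Phi_C(a,b)=C\,(ae^{-a}+be^{-b})-e^{-a}-e^{-b}+2e^{-a-b}.
\end{equation}
Equation~(\ref{eq:layer}) with $F=e^{-L}$ and $T=2L_0$ gives
$\langle\Phi_1(a,b_*)\rangle\ge0$. With $\beta=2(1-e^{-a})$ one has
$\partial_b\Phi_1=e^{-b}(\beta-b)$, and $\beta-a$ is at most $a$ and at
most $1-\ln2<1/3$. Hence
\begin{equation}
\Phi_1(a,b_*)-\Phi_1(a,b)\le\frac12e^{-a}\max(\beta-a,0)^2
\le\frac16\,ae^{-a}.
\end{equation}
It follows that $\langle\Phi_{7/6}(a,b)\rangle\ge0$. By
Eq.~(\ref{eq:Klow}) this implies $(7/6)s_RR\ge R-J$, which is
Eq.~(\ref{eq:sub}). Some restriction on the path dependence is
necessary: absorption with $L\propto\ell^m$ in a thick uniform slab has
$s_R\to1/m$ and $I_{AA}\to0$.

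Punch-through jets can be described exactly for the balanced moment,
which is used from here until the discussion of shadowing. By
Eq.~(\ref{eq:bal}) the pairs originate with density
$n({\bf r})e^{-\theta T}/J$. The kernel and the density enter only
through $\theta\epsilon_0$, which is fixed by $J$. In a given geometry
the production points are therefore determined by the measured product
$R_{AA}I_{AA}$. Lowering $\theta\epsilon_0$ multiplies the distribution
by an increasing function of $T/\epsilon_0$. The fraction of pairs that
cross more than any given thickness thus grows with $R_{AA}I_{AA}$.

The central hard-sphere geometry of Ref.~\cite{zoww07} can be solved in
closed form. In units of the nuclear radius, $n\propto1-r^2$ and
$\rho\propto\sqrt{1-r^2}$. Label a line by its distance $y$ from the
center, put $t=1-y^2$, and label a point on it by $\sqrt t\cos\psi$. Then
\begin{equation}
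T=T_0t,\qquad U=\frac{\psi-\sin\psi\cos\psi}{\pi},\qquad
n\,d^2r\propto t^{3/2}\sin^3\psi\,d\psi\,dy ,
\end{equation}
where $T_0\propto\epsilon_0$ is the opacity of a diameter. So $t$ and $U$
are independent, $t$ has density proportional to $t^{3/2}(1-t)^{-1/2}$,
and $f\propto\sin\psi$. With $x=\theta T_0$,
\begin{eqnarray}
J=M(x)\equiv{}_1F_1(5/2;3;-x)=e^{-x}\,{}_1F_1(1/2;3;x),
\label{eq:M}\\
dN/dy\propto(1-y^2)^{3/2}e^{-x(1-y^2)} .
\end{eqnarray}
The profile has two tangential humps, at $1-y^2=3/(2x)$, if $x>3/2$.
Otherwise it has a single central peak. For every kernel, the change
from tangential to central emission takes place at
\begin{equation}
R_{AA}I_{AA}=M(3/2)\approx0.30 .
\end{equation}
If the RHIC values above are used for the balanced moment, then
$J\approx0.05$, $x\approx4$, and the humps lie at $|y|\approx0.8$. As the
suppression weakens with $p_T$ at the LHC energy, the humps move inward,
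and they merge if $J$ reaches $0.30$. This accounts for the growth of
the punch-through fraction reported in Ref.~\cite{zoww08}.

In this geometry the dihadron is the more sensitive probe, $s_I>s_R$,
whenever
\begin{equation}
0.004\le R_{AA}I_{AA}\le\left\{\begin{array}{ll}
0.029 & \mbox{for any kernel},\\
0.052 & \mbox{if }\theta\ge1/\sqrt2 .
\end{array}\right.
\label{eq:window}
\end{equation}
These conditions are sufficient ones. The RHIC value lies just inside
the second range. The advantage does not persist, since
\begin{equation}
s_R\to\frac43,\quad s_I\to\frac76\quad(T_0\to\infty),\qquad
\frac{s_I}{s_R}\to2\theta-1\quad(T_0\to0).
\label{eq:limits}
\end{equation}

To prove these statements, let $\Sigma(x)=-xM'/M$. It is the mean of
$\theta T$ over the observed pairs, and $s_I=\Sigma-s_R$. Because
$d\sin^3\psi/dU=(3\pi/2)\cos\psi$ decreases, $fU^{-1/3}$ is
nonincreasing. Equation~(\ref{eq:up}) therefore holds with $\gamma$
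replaced by $3/4$. The mean of $e^{-TU}$ over a centered interval is
largest for the full interval, so $R\le\langle1/T\rangle=4/(3T_0)$.
Since $R_\times=M(T_0)$, it follows that $s_R\le4/3-T_0M(T_0)$, and
\begin{equation}
s_I-s_R\ge\Sigma(x)-\frac83+2T_0M(T_0).
\label{eq:diff}
\end{equation}
Kummer's equation $xM''+(3+x)M'+(5/2)M=0$ gives
\begin{equation}
x\Sigma'=\Sigma(\Sigma-2)-x(\Sigma-5/2).
\label{eq:ric}
\end{equation}
The last series in Eq.~(\ref{eq:M}) has positive terms $c_k$, with
$c_0=1$ and $c_{k+1}/c_k=x(k+1/2)/[(k+1)(k+3)]$. The sums
$(\sum c_k,\sum kc_k)$ are $(2.8698,4.4418)$ at $x=4$ and
$(4.3821,10.073)$ at $x=5$. Thus $M(4)=0.0526$, $\Sigma(4)=2.452$,
$M(5)=0.02953$ and $\Sigma(5)=2.701$.

At $\Sigma=8/3$ the right side of Eq.~(\ref{eq:ric}) is $16/9-x/6$, so
$\Sigma$ cannot fall below $8/3$ for $5\le x\le32/3$. This also gives
$M(32/3)\le M(5)(15/32)^{8/3}<0.004$, and proves the first range in
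Eq.~(\ref{eq:window}).

For the second range take $4\le x\le5$ and $x\le T_0\le\sqrt2x$. Since
$\ln M$ is convex, $M(T_0)\ge M(5)e^{-k_5(T_0-5)}$ with
$k_5=\Sigma(5)/5$. The function $T_0e^{-k_5T_0}$ is decreasing and convex
for $T_0\ge4$. Evaluating it at $\sqrt2x$ and taking the tangent at
$x=4$ gives $2T_0M(T_0)\ge0.234-0.121(x-4)$. On the other hand, $\Sigma$
starts above the line $2.44+0.13(x-4)$. It cannot cross that line,
because on it Eq.~(\ref{eq:ric}) gives $\Sigma'>0.14$. The right side of
Eq.~(\ref{eq:diff}) is therefore positive.

For Eq.~(\ref{eq:limits}), note that $fU^{-1/3}$ is bounded and tends to
a constant as $U\to0$, and that $\langle t^{-4/3}\rangle$ is finite.
Dominated convergence then gives $R\propto T_0^{-4/3}$ and $s_R\to4/3$ at
large $T_0$. The small-$t$ density $t^{3/2}$ gives $\Sigma\to5/2$ in the
same way. At small $T_0$, $s_R\simeq\langle T\rangle/2$ and
$\Sigma\simeq\theta\langle T\rangle$.

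Weakly suppressed dihadrons are the less sensitive probe in every
geometry of the class~(\ref{eq:geom}). For $\theta\ge2/3$,
\begin{equation}
s_I\le\Big(\frac{2\theta}{I_{AA}}-1\Big)s_R ,
\label{eq:weak}
\end{equation}
so $s_I<s_R$ whenever $I_{AA}>\theta$. Indeed, on each line the
symmetrized $U$ has mean $1/2$ and mean square at most $1/3$. Jensen's
inequality with the weight $2U$ gives
$2s_RR=\langle2TUe^{-TU}\rangle\ge\langle Te^{-2T/3}\rangle$. The last
average is at least $\langle Te^{-\theta T}\rangle=J(s_I+s_R)/\theta$,
which proves Eq.~(\ref{eq:weak}).

The effect of shadowing is limited in any geometry and for any path
dependence. Let shadowing multiply $n({\bf r})$ by $1-\delta({\bf r})$
with any $0\le\delta\le1$, changing $R_{AA}$ to $R'_{AA}=(1-\Delta)R_{AA}$.
Then the dihadron suppression factor changes to a value $I'_{AA}$ with
\begin{equation}
\frac{I_{AA}-\Delta}{1-\Delta}\le I'_{AA}\le\frac{I_{AA}}{1-\Delta}.
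\label{eq:shad}
\end{equation}
In particular,
\begin{equation}
\Big|\ln\frac{I'_{AA}}{I_{AA}}\Big|\le\Big|\ln\frac{R'_{AA}}{R_{AA}}\Big|
\qquad\mbox{if}\qquad I_{AA}\ge\frac1{2-\Delta}.
\label{eq:shad2}
\end{equation}
This holds for jets and for the balanced moment. It also holds for
hadrons at fixed momenta if $\ln Y$ is concave in $(\ln p_1,\ln p_2)$. At
leading order that concavity follows from Ref.~\cite{prekopa} when $z$
times the fragmentation function is log-concave in $\ln z$, as
$z^a(1-z)^b$ with $b\ge0$ is.

The proof rests on the inequality $K\le S$ at each production point,
after the average over $\pm{\bf e}$. For jets it is evident. For the
balanced moment, $e^{-\theta T}\le(e^{-L_1}+e^{-L_2})/2$. At fixed momenta
put $j=-\partial\ln Y/\partial\ln p_2\in[0,\nu]$. Concavity gives
\begin{equation}
\frac{Y(p_1/u_1,p_2/u_2)}{Y(p_1,p_2)}\le u_1^{\nu-j}u_2^j
\le\Big(1-\frac j\nu\Big)u_1^\nu+\frac j\nu\,u_2^\nu ,
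\end{equation}
and the average of the right side is that of $S$. In all three cases
$0\le J-J'=\langle\delta K\rangle\le\langle\delta S\rangle=\Delta R$,
which is Eq.~(\ref{eq:shad}). Equation~(\ref{eq:shad2}) follows because
its condition is equivalent to $1-\Delta/I_{AA}\ge(1-\Delta)^2$.

Central $Pb+Pb$ collisions at LHC have
$I_{AA}\approx0.6$~\cite{alice}, so Eq.~(\ref{eq:shad2}) applies for
$\Delta$ up to about $1/3$. At such values, stronger shadowing at the
origin of the punch-through jets cannot by itself make $I_{AA}$ more
sensitive than $R_{AA}$, contrary to the explanation offered in
Ref.~\cite{zoww08}. A larger sensitivity has to come from effects outside
Eq.~(\ref{eq:shad}), such as the dependence of the nuclear modification on
flavor and momentum fraction, or a cancellation against antishadowing.

In summary, the single and dihadron suppression factors are tied
together by the sharp bounds~(\ref{eq:main}), which reduce to a
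profile-independent sum rule for absorption with binary scaling. A
small $I_{AA}$ guarantees that $R_{AA}$ is sensitive to the medium. For
the balanced moment, the share of punch-through jets is set by
$R_{AA}I_{AA}$. In the hard-sphere geometry the greater sensitivity of
dihadrons is proved in a window that reaches the RHIC values, and it is
reversed at high density. The position dependence of shadowing cannot
give dihadrons the greater sensitivity at the $I_{AA}$ measured at LHC.
These statements are exact within the stated models. The relations for
the medium sensitivity do not include a finite formation time,
transverse flow or superlinear path dependence, and none of the results
includes the medium-induced hadrons that feed small $z_T$.

\end{document}
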